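\documentclass{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\V{\mathbb{V}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\ocD{\overline{\mathcal{D}}}
\def\ocM{\overline{\mathcal{M}}}
\def\ocR{\overline{\mathcal{R}}}
\def\ocS{\overline{\mathcal{S}}}
\def\oX{\overline{X}}
\def\GL{\mathrm{GL}}
\def\Sym{\mathrm{Sym}}
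\def\sym{\mathrm{sym}}
\def\con{\mathrm{con}}

\title[Odd cohomology for spin and Prym curves]{The first odd cohomology of moduli spaces of stable spin and Prym curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces of stable spin curves and of stable Prym curves, of any genus and with any number of twisted or untwisted marked points, have no rational cohomology in odd degrees $k \leq 7$, apart from one family of exceptions. In genus $1$ with $n \geq 7$ marked points, none of them twisted, $H^7$ is a sum of copies of the Hodge structure of the weight $8$ cusp form of level $2$. Vanishing was previously known for $k \leq 3$, and the new bound is sharp in every genus $g \geq 2$. We also show that the even cohomology is pure Tate in degrees at most $6$.
\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces of Prym curves and of spin curves were compactified by Beauville \cite{Bea77} and Cornalba \cite{Cor89}, as finite covers of $\ocM_g$. Much less is known about their cohomology than about that of the space they cover. The odd cohomology of $\ocM_{g,n}$ vanishes through degree $5$ by the inductive method of Arbarello and Cornalba \cite{AC98}, and through degree $9$ by work of Bergstr\"om, Faber, and Payne \cite{BFP24}. The first odd group that can be nonzero, $H^{11}$, was determined by Canning, Larson, and Payne \cite{CLP23}. For the two covers, the results valid in all genera stop in degree $3$. They are due to Bini and Fontanari for spin curves \cite{BF12}, and to Fontanari for Prym curves \cite{Fon26}. Here we determine exactly how far the vanishing extends.

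Let $I \subset \{1, \ldots, n\}$ have even cardinality. Let $\cS^I_{g,n}$ and $\cR^I_{g,n}$ parametrize smooth $n$-pointed curves of genus $g$ with a line bundle $L$ such that
\[
L^2 \cong \omega_C\Big(\sum_{j \in I} p_j\Big), \qquad \mbox{respectively} \qquad L^2 \cong \cO_C\Big(\sum_{j \in I} p_j\Big) \mbox{ \ and \ } L \not\cong \cO_C.
\]
The spaces $\ocS^I_{g,n}$ and $\ocR^I_{g,n}$ of stable spin and Prym curves are, at the level of coarse spaces, the normalizations of $\ocM_{g,n}$ in these covers. We omit $I$ when it is empty, and write $\ocS^\pm_{g,n}$ for the even and odd components of $\ocS_{g,n}$. We work over $\C$, and all homology and cohomology groups have coefficients in $\Q$.

\begin{theorem} \label{thm:vanishing}
Let $k \leq 7$ be odd. Then $H^k(\ocS^I_{g,n})$ and $H^k(\ocR^I_{g,n})$ vanish, unless $k = 7$, $g = 1$, $I = \emptyset$, and $n \geq 7$.
\end{theorem}

\noindent In particular, the classical spaces $\ocS^\pm_g$ and $\ocR_g$ have no odd cohomology below degree $9$. The next theorem describes the exceptions and shows that the bound cannot be improved in higher genus. Let $\mathsf S_8$ be the rank $2$ Hodge structure of weight $7$ attached to the cusp form $\eta(z)^8\eta(2z)^8$ on $\Gamma_0(2)$, and let $V_\lambda$ be the irreducible representation of the symmetric group $\SS_n$ indexed by $\lambda$.

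\begin{theorem} \label{thm:sharp}
Let $n \geq 7$.
\begin{enumerate}[(i)]
\item There are isomorphisms $H^7(\ocS_{1,n}) \cong H^7(\ocR_{1,n}) \cong \mathsf S_8 \otimes V_{n-6,1^6}$.
\item For every $g \geq 2$, the groups $H^9(\ocS^+_{g,n})$, $H^9(\ocS^-_{g,n})$, and $H^9(\ocR_{g,n})$ are nonzero.
\end{enumerate}
\end{theorem}

\noindent The nonvanishing of $H^{7,0}(\ocR_{1,7})$, and the absence of odd cohomology on $\ocR_{1,n}$ for $n \leq 6$, were already known; see Carasca and Redigolo \cite[Theorem~3.7]{CR26}, who attribute the latter to Krug. Krug also computed the cohomology of $\ocR_2$ and $\ocS_2$ \cite{Kru10}.

In even degrees, $H^2(\ocR^I_{g,n})$ is algebraic by \cite{Fon26}. Our argument gives the following.

\begin{theorem} \label{thm:tate}
For even $k \leq 6$, the Hodge structures $H^k(\ocS^I_{g,n})$ and $H^k(\ocR^I_{g,n})$ are pure Tate.
\end{theorem}

There is an obstacle to carrying the Arbarello--Cornalba induction past degree $3$. A square root can be glued across a nonseparating node in two ways, so the boundary involves double covers of smaller spin and Prym spaces. To obtain a class that is closed under passing to the boundary, we use the spaces $\ocD_{g,n}$ of admissible double covers with a chosen point above each marking. For this class, the vanishing statement that one would like to prove by induction is false.

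\begin{theorem} \label{thm:covers}
The groups $H^1(\ocD_{g,n})$ and $H^3(\ocD_{g,n})$ vanish for all $g$ and $n$, but $H^5(\ocD_{0,8}) \neq 0$.
\end{theorem}

We therefore locate the odd classes that are not supported on the boundary, and show that they die when they are glued into a spin or Prym space. Two further ingredients keep the number of cases small. A finite Fourier transform exchanges branch points with marked points at which a class is anti-invariant, and it identifies the spin problem with the Prym problem. The remaining base cases, of genus at most $4$, are handled by interpolation on explicit equations, in the manner of \cite{CL22}.

\begin{remark}
In \cite{BF12, Fon26}, the double covers arising from the choice of gluing are identified with the spaces below them; see the discussion in \cite[\S2]{Fon26}. We do not use the results of these papers. Theorem~\ref{thm:covers} supplies the vanishing for such covers in degrees $1$ and $3$.
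\end{remark}

\section{Pointed double covers and the Fourier transform} \label{sec:covers}

For a separated Deligne--Mumford (DM) stack $U$ of finite type, let
\[
P_k(U) := W_{-k} H_k^{\mathrm{BM}}(U)
\]
be the lowest weight part of its Borel--Moore homology. It equals $H_k(U)$ when $U$ is smooth and proper. We use the following standard consequences of mixed Hodge theory.
\begin{enumerate}[(P1)]
\item For $Z \subset U$ closed, the sequence $P_k(Z) \to P_k(U) \to P_k(U \smallsetminus Z) \to 0$ is exact.
\item A proper surjection $U' \to U$ induces a surjection $P_k(U') \to P_k(U)$.
\item If $U$ is smooth of dimension $d$, then $P_{2d-k}(U)$ is a Tate twist of $W_kH^k(U)$. The $(k,0)$ part of $W_kH^k(U)$ is the space of holomorphic $k$-forms on any smooth proper model of $U$.
\end{enumerate}
We call a pure Hodge structure \emph{Tate} if all of its Hodge types are of the form $(p,p)$. In odd weight, this means that it is zero.

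\subsection{Pointed double covers}
Let $N$ be a set of cardinality $n$, with $2g-2+n > 0$. Let $\ocD_{g,N}$ be the stack of stable $N$-pointed curves $C$ of genus $g$ with an admissible $\Z/2$-cover $\widetilde C \to C$ and a point $\tilde p_j$ above each marking $p_j$. The cover may be disconnected, and it is \'etale away from the markings and nodes. We refer to \cite{ACV03, JKK05} for the following facts.

The stack $\ocD_{g,N}$ is smooth and proper, and each of its components maps finitely onto $\ocM_{g,N}$ at the level of coarse spaces. The open substack $\cD_{g,N}$ where $C$ is smooth is \'etale over $\cM_{g,N}$. The group $\SS_N$ acts, as do the involutions $\epsilon_j$ that replace $\tilde p_j$ by its conjugate. Two markings $h$ and $h'$ that are both branched, or both unbranched, can be glued, by identifying $\tilde p_h$ with $\tilde p_{h'}$ and likewise their conjugates. The gluing maps are invariant under $\epsilon_h\epsilon_{h'}$, and their images cover the boundary.

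For $I \subset N$ of even cardinality, let $\cD^I_{g,N} \subset \cD_{g,N}$ be the locus of \emph{connected} covers with branch set $I$. It is connected: the mapping class group is transitive on such covers, and each $\tilde p_j$ can be moved to its conjugate along $\widetilde C$. The other components of $\cD_{g,N}$ parametrize trivial covers, and each has the same coarse space as $\cM_{g,N}$.

\begin{notation}
A \emph{type} $(g;A,I,B)$ is a genus together with a decomposition $N = A \sqcup I \sqcup B$. We call the elements of $A$, $I$, and $B$ \emph{signed}, \emph{branched}, and \emph{plain}, and refer to these three labels as \emph{colors}. Let
\[
H_k(g;A,I,B) \subset H_k(\ocD_{g,N}) \qquad \mbox{and} \qquad Q_k(g;A,I,B) \subset P_k(\cD_{g,N})
\]
be the summands coming from covers with branch set $I$ on which $\epsilon_j = -1$ for $j \in A$ and $\epsilon_j = 1$ for $j \in B$. Let $Q_k^\con$ be the part of $Q_k$ that comes from connected covers. When only the cardinalities $a$, $i$, $b$ of $A$, $I$, $B$ matter, we write $(g;a,i,b)$.
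\end{notation}

These groups vanish unless $i$ and $a$ are both even, the latter because $\prod_j \epsilon_j$ is induced by the deck transformation and so acts trivially. By the correspondence between square roots and double covers,
\begin{equation} \label{eq:prym}
H_k(g;\emptyset,I,B) = \begin{cases} H_k(\ocR^I_{g,n}) & \mbox{if } I \neq \emptyset; \\ H_k(\ocR_{g,n}) \oplus H_k(\ocM_{g,n}) & \mbox{if } I = \emptyset. \end{cases}
\end{equation}

\begin{lemma} \label{lem:H0}
Color-preserving permutations act trivially on $H_0(g;A,I,B)$.
\end{lemma}

\begin{proof}
This is clear for connected covers. For $N \neq \emptyset$, the components parametrizing trivial covers are indexed by $s \in \{\pm 1\}^N/\pm 1$. They contribute at most the line spanned by $\sum_s \big(\prod_{j \in A} s_j\big)[s]$, and this vector is invariant.
\end{proof}

\subsection{The Fourier transform}
Part (i) of the next proposition is a form of the electromagnetic duality of $\Z/2$ gauge theory; see \cite{FT22}. For $I = \emptyset$, the isomorphism of permutation modules behind part (ii) is known in group theory \cite{GPS14}.

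\begin{proposition} \label{prop:fourier}
There are isomorphisms of Hodge structures, equivariant for color-preserving permutations,
\begin{enumerate}[(i)]
\item $H_k(g;A,I,B) \cong H_k(g;I,A,B)$ and $Q_k(g;A,I,B) \cong Q_k(g;I,A,B)$;
\item $H_k(\ocS^I_{g,n}) \cong H_k(g;I,\emptyset,N \smallsetminus I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a rational representation, with finite image, of the group of mapping classes that preserve colors. Choose a finite index normal subgroup acting trivially on $W$ and on $N$. Let $X \to \cM_{g,N}$ be the corresponding cover, $\Pi$ its Galois group, and $\oX$ the normalization of $\ocM_{g,N}$ in $X$. Then $(H_k(\oX) \otimes W)^\Pi$ and $(P_k(X) \otimes W)^\Pi$ depend only on $W$. All groups in the statement are of this form, so it suffices to compare the representations.

Double covers of $C \smallsetminus I$ with a chosen point above each element of $A$ are classified by $G = H^1(C \smallsetminus I, A; \F_2)$. For $j \in A$, the involution $\epsilon_j$ is translation by an element $\gamma_j \in G$, the Poincar\'e dual of a small loop around $p_j$. Define $G' = H^1(C \smallsetminus A, I; \F_2)$ and $\gamma_j \in G'$ for $j \in I$ in the same way. Poincar\'e--Lefschetz duality gives a perfect pairing $G \times G' \to \F_2$, and pairing with $\gamma_j$ computes monodromy around $p_j$. The representation attached to $(g;A,I,B)$ is thus the space $W(A,I)$ of functions $f \colon G \to \Q$ such that
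\[
f(x + \gamma_j) = -f(x) \mbox{ for } j \in A, \qquad f(x) = 0 \mbox{ unless } \langle x, \gamma_j \rangle = 1 \mbox{ for all } j \in I.
\]
The transform $\hat f(x') = \sum_x (-1)^{\langle x, x' \rangle} f(x)$ exchanges these two kinds of conditions and commutes with mapping classes. Hence $W(A,I) \cong W(I,A)$, which proves (i).

Square roots of $\omega_C(\sum_I p_j)$ correspond to spin structures on $C \smallsetminus I$ that extend over none of the punctures. By \cite{Joh80}, these correspond equivariantly to the quadratic refinements $q$ of the intersection form on $H_1(C \smallsetminus I; \F_2) \cong H^1(C,I;\F_2)$ with $q(\gamma_j) = 1$ for $j \in I$. The $2^{2g}$ functions $(-1)^q$ lie in $W(I,\emptyset)$. They are linearly independent, since their ratios to any one of them are distinct characters. As $\dim W(I,\emptyset) = 2^{2g}$, they form a basis, and (ii) follows.
\end{proof}

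By \eqref{eq:prym} and Proposition~\ref{prop:fourier}, it is enough to prove Theorems~\ref{thm:vanishing} and \ref{thm:tate} for the groups $H_k(g;A,\emptyset,B)$, with $A$ in the role of the set of twisted points.

\section{The induction over boundary strata} \label{sec:induction}

In this section we deduce Theorems~\ref{thm:vanishing}, \ref{thm:tate}, and \ref{thm:covers} from two statements that are proved in \S\S\ref{sec:tate}--\ref{sec:base}. Given a partition of $I$ into pairs, let $Q_k^\sym \subset Q_k(g;A,I,B)$ be the subspace fixed by the transposition of each pair.

\begin{proposition} \label{prop:base}
Let $(g;A,I,B)$ be a type.
\begin{enumerate}[(i)]
\item For $k \leq 5$, the group $Q_k(g;A,I,B)$ is Tate, with the exception of $Q_5(0;4,4,0)$. The latter is nonzero, its Hodge types are $(-5,0)$ and $(0,-5)$, and $\SS_I$ acts on it by the sign.
\item For $k = 6,7$, the group $Q^\sym_k(g;A,I,B)$ is Tate, with the exceptions of $Q_7(1;0,0,7)$ and $Q_7^\sym(0;6,4,0)$. These have only the Hodge types $(-7,0)$ and $(0,-7)$. The first is dual to $\mathsf S_8$, and $\SS_B$ acts on it by the sign.
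\end{enumerate}
\end{proposition}

\begin{proposition} \label{prop:noforms}
The Hodge type $(-7,0)$ does not occur in $H_7(g;A,\emptyset,B)$ if $g = 2$ and $n \leq 8$, or if $g = 1$ and $A \neq \emptyset$.
\end{proposition}

Only finitely many types are at issue in Proposition~\ref{prop:base}. Indeed, Harer's computation of the virtual cohomological dimension of mapping class groups \cite{Har86}, with Poincar\'e duality, shows that $Q_k(g;A,I,B)$ vanishes unless
\begin{equation} \label{eq:harer}
g = 0 \mbox{ and } n \leq k+3, \qquad \mbox{or} \qquad g \geq 1 \mbox{ and } 2g-2+n \leq k.
\end{equation}

\subsection{Generators for homology}
By (P1) and (P2), the map $H_k(\ocD_{g,N}) \to P_k(\cD_{g,N})$ is surjective, and its kernel is spanned by the images of the gluing maps. Polarizable Hodge structures form a semisimple category, so we may fix a splitting that respects the Hodge structure and commutes with $\SS_N$ and the $\epsilon_j$. We thus regard $Q_k(g;A,I,B)$ as a subspace of $H_k(g;A,I,B)$.

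\begin{definition}
A \emph{diagram} is a stable graph $\Gamma$ in which each edge and leg has a color and each vertex $v$ has a degree $k_v \geq 0$. A vertex is \emph{active} if $k_v > 0$ and \emph{inert} otherwise. We require every edge to have at least one active end.
\end{definition}

The genus of a vertex $v$ and the colors of its half-edges form a type, which we also denote by $v$. Legs count as half-edges. Gluing defines a morphism of Hodge structures
\[
\Phi_\Gamma \colon \bigotimes_{v \ \mathrm{active}} Q_{k_v}(v) \ \otimes \bigotimes_{w \ \mathrm{inert}} H_0(w) \longrightarrow H_k(g;A,I,B),
\]
where $k = \sum k_v$ and $(g;A,I,B)$ is given by the genus and the legs of $\Gamma$. We always assume that every vertex has an even number of signed half-edges and an even number of branched half-edges, since otherwise the source is zero.

\begin{lemma} \label{lem:span}
The images of the maps $\Phi_\Gamma$ span $H_k(g;A,I,B)$.
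\end{lemma}

\begin{proof}
By induction on the dimension and the K\"unneth formula, $H_k(\ocD_{g,N})$ is spanned by pushforwards of products $\bigotimes q_v$ along stable graphs, with each $q_v$ in $Q_\bullet$ of some type. If the two halves $h, h'$ of an edge are signed and plain, respectively, then the pushforward vanishes, because gluing is invariant under $\epsilon_h \epsilon_{h'}$. So each edge has a well-defined color. Now contract all edges, including loops, whose ends both have degree $0$.
\end{proof}

Say that two half-edges $h, h'$ of the same color at an active vertex $v$ are \emph{linked} if they form a loop, or if their edges end on the same inert vertex.

\begin{lemma} \label{lem:linked}
If $h$ and $h'$ are linked, then $\Phi_\Gamma$ is invariant under the action of the transposition $(h\,h')$ on $Q_{k_v}(v)$.
\end{lemma}

\begin{proof}
The gluing map is invariant under the automorphism of $\Gamma$ that reverses the loop or exchanges the two parallel edges. In the second case, this automorphism acts trivially on the inert factor, by Lemma~\ref{lem:H0}.
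\end{proof}

We will also \emph{degenerate} inert vertices. Each component of $\ocD_{g,N}$ surjects onto $\ocM_{g,N}$, so $H_0(w)$ is spanned by classes pushed forward along any chosen stable graph, with the various colorings of its edges. To show that $\Phi_\Gamma = 0$, we may therefore replace an inert vertex by any stable graph with the same genus and legs, carrying classes of degree $0$. In particular, we may arrange that two given branched half-edges of $w$ lie on a trivalent vertex of genus $0$. By parity, the third half-edge of this vertex is plain.

\subsection{Degrees at most 6}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
A diagram of odd degree has a vertex of odd degree, and $Q_1$ and $Q_3$ vanish for all types by Proposition~\ref{prop:base}(i). The same proposition gives $Q_5(0;4,4,0) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}, and of Theorem~\ref{thm:vanishing} for $k \leq 5$]
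Let $\Gamma$ be a diagram of degree $0 < k \leq 6$ with no branched legs. We show that the image of $\Phi_\Gamma$ is Tate. Since $Q_1 = 0$, we may assume that no vertex has degree $1$. If there are several active vertices, then each has degree at most $4$, and Proposition~\ref{prop:base}(i) applies.

Suppose there is just one active vertex $v$. Each inert vertex has an even number of branched half-edges, all joined to $v$. Hence the branched half-edges at $v$ can be partitioned into linked pairs. By Lemma~\ref{lem:linked}, we may replace $Q_k(v)$ by $Q_k^\sym(v)$ without changing the image of $\Phi_\Gamma$. This group is Tate by Proposition~\ref{prop:base}, because the sign action forces $Q_5^\sym(0;4,4,0) = 0$.
\end{proof}

\subsection{Degree 7}

\begin{lemma} \label{lem:sign}
For every $b \geq 0$, the group $\SS_I$ acts on $H_5(0;4,4,b)$ by the sign.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span} and Proposition~\ref{prop:base}(i), the only Hodge types in $H_5(0;4,4,b)$ are $(-5,0)$ and $(0,-5)$, and $H_5(0;4,4,0) = Q_5(0;4,4,0)$. After dividing by the involutions $\epsilon_j$ for $j \in B$, the map that forgets $B$ is birationally a projection with fiber $(\P^1)^b$. It induces an isomorphism on holomorphic $5$-forms, and hence an $\SS_I$-equivariant isomorphism $H_5(0;4,4,b) \cong H_5(0;4,4,0)$.
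\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing} for $k = 7$]
Let $\Gamma$ be a diagram of degree $7$ with no branched legs, and suppose $\Phi_\Gamma \neq 0$. If there are several active vertices, then there are two, of degrees $5$ and $2$. If there is only one, we may replace $Q_7$ by $Q_7^\sym$ as above. Proposition~\ref{prop:base} leaves three cases.

\smallskip

(A): \emph{A vertex $v$ of degree $5$ and type $(0;4,4,0)$, and a vertex $v'$ of degree $2$.} By Lemma~\ref{lem:linked} and the sign action, no two branched half-edges at $v$ are linked. Each of them is therefore joined either to $v'$ or to an inert vertex, and these inert vertices are distinct. By parity, each such inert vertex has another branched edge, which must end on $v'$. So $v'$ has at least four branched half-edges. By \eqref{eq:harer}, its type is $(0;0,4,0)$ or $(0;0,4,1)$. The second is excluded because $Q_2(0;0,4,1) = P_2(\cM_{0,5})$ is a quotient of $P_2(\mathbb A^2) = 0$. Hence each of these inert vertices has exactly two branched half-edges.

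Degenerate the inert vertices so that each such pair lies on a trivalent vertex of genus $0$, and contract the branched edges that join these trivalent vertices to $v$. We obtain a vertex carrying a class in $H_5(0;4,4,b)$, joined to $v'$ by four parallel branched edges. Exchanging two of these edges acts by $-1$ on this class, by Lemma~\ref{lem:sign}, and trivially on $Q_2(v') = H_2(\ocM_{0,4})$. Thus $\Phi_\Gamma = 0$, a contradiction.

\smallskip

(B): \emph{A single active vertex, of type $(0;6,4,0)$.} Its branched half-edges form two linked pairs. After degenerating, each pair either is a loop or ends on a trivalent vertex of genus $0$. Contracting the branched edges maps $Q_7^\sym(0;6,4,0)$ to $H_7(2;6,0,b)$, for some $b \leq 2$. This map is zero, by comparing Hodge types in Propositions~\ref{prop:base}(ii) and \ref{prop:noforms}. Again $\Phi_\Gamma = 0$.

\smallskip

(C): \emph{A single active vertex $v$, of type $(1;0,0,7)$.} By the sign action, no two half-edges at $v$ are linked. So $\Gamma$ is a tree in which every other vertex is adjacent to $v$. If $g \geq 2$, we reduce to genus $2$, as is done for $H^{11}(\ocM_{g,n})$ in \cite{CLP23}. Some inert vertex has positive genus. Degenerate it so that its edge to $v$ lies on a vertex of genus $1$ with at most one other half-edge, which is plain by parity. Contracting this edge maps $Q_7(v)$ to $H_7(2;0,0,6)$ or $H_7(2;0,0,7)$, and this map is zero by Proposition~\ref{prop:noforms}. Therefore $g = 1$. All inert vertices then have genus $0$, so $n \geq 7$ by stability. Finally, $A = \emptyset$ by Proposition~\ref{prop:noforms}.
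\end{proof}

\section{The Tate property} \label{sec:tate}

Say that a DM stack $U$ is \emph{Tate} if $P_k(U)$ is Tate for all $k$. Because this property passes to open substacks, we will never need to describe a discriminant locus. It plays the role here that the Chow--K\"unneth generation property plays in \cite{CL22}.

\begin{lemma} \label{lem:tate}
A stack $U$ is Tate in each of the following situations:
\begin{enumerate}[(i)]
\item it is open in a Tate stack, or it has a finite stratification by Tate stacks;
\item it is the image of a Tate stack under a proper surjection;
\item it is an affine space bundle over a Tate stack;
\item it is a quotient $[Y/G]$, with $Y$ a Tate variety and $G$ a connected linear algebraic group.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i)--(iii) follow from (P1), (P2), and homotopy invariance. If $U' \to U$ is a $\G_m$-torsor, then (P1), applied to the zero section of the associated line bundle, gives an exact sequence
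\[
P_k(U) \to P_{k-2}(U)(1) \to P_k(U') \to 0.
\]
By descending induction on $k$, if $U'$ is Tate then so is $U$. Hence, in (iv), the quotient of $Y$ by a maximal torus is Tate. It is an affine space bundle over the quotient by a Borel subgroup, so the latter is Tate, and it maps properly onto $U$.
\end{proof}

\section{Covers of hyperelliptic curves} \label{sec:hyperelliptic}

In this section and the next, $i = |I|$ is $0$ or $2$, and $r = n - i$ is the number of unbranched markings. Assume $g \geq 2$ or $(g,i) = (1,2)$. Let $\cH^I_{g,N} \subset \cD^I_{g,N}$ be the closed locus where $C$ has a degree $2$ map to $\P^1$, and where the two branch points form a fiber of this map if $i = 2$. The map is then unique up to automorphisms of $\P^1$. Note that $\cH^I_{g,N} = \cD^I_{g,N}$ when $(g,i)$ is $(1,2)$ or $(2,0)$.

\begin{proposition} \label{prop:hyperelliptic}
The following stacks are Tate:
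\begin{enumerate}[(i)]
\item $\cH^\emptyset_{g,N}$, for $g = 2$ and $r \leq 5$, and for $g = 3, 4$ and $r \leq 3$;
\item $[\cH^I_{g,N}/\SS_I]$ with $i = 2$, for $g = 1$ and $r \leq 5$, and for $g = 2$ and $r \leq 3$;
\item $\cH^I_{1,N}$ with $i = 2$, for $r \leq 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each cover in $\cH^I_{g,N}$ is the normalization of a curve
\[
y_1^2 = f_1(x), \qquad y_2^2 = f_2(x),
\]
with deck transformation $(y_1,y_2) \mapsto (-y_1,-y_2)$. Here $f_1$ and $f_2$ are squarefree binary forms of even degrees $2 \leq d_1 \leq d_2$, with $d_1 + d_2 = 2g+2+i$. They are coprime if $i = 0$. If $i = 2$, they have exactly one common root $x_0$, which lies under the branch points. Indeed, the ways of distributing the $2g+2$ branch points of $C \to \P^1$ between the two forms give $2^{2g}-1$ distinct connected covers if $i = 0$ and $2^{2g}$ if $i = 2$, and that is all of them. The pair $(d_1,d_2)$ is locally constant, and we treat each value separately. We begin with (i) and (ii), where the branch points are unordered.

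Suppose $d_1 \geq 4$, so $r \leq 3$. Let $Y$ be the variety of tuples consisting of $f_1$ and $f_2$ as above, the point $x_0 \in \P^1$ if $i = 2$, and homogeneous coordinates $(x_j,y_{1j},y_{2j}) \in (\C^2 \smallsetminus 0) \times \C^2$ for each unbranched point $\tilde p_j$. Linear changes of $x$, rescalings of $y_1$ and $y_2$, and rescalings of the coordinates of each $\tilde p_j$ generate a connected linear group of automorphisms of $Y$. The quotient parametrizes our pointed covers together with an ordering of the two forms, so it maps finitely onto the coarse space in question. By Lemma~\ref{lem:tate}, it suffices to show that $Y$ is Tate.

Stratify $Y$ according to which of the $x_j$ agree in $\P^1$. If $x_j$ and $x_l$ agree, then $\tilde p_l$ is obtained from $\tilde p_j$ by changing the sign of $y_1$ or $y_2$. So each stratum is a finite image of a disjoint union of open subsets of $\G_m^s \times Y^\circ$, where $Y^\circ$ is the open stratum for $s$ fewer markings. We may thus assume that the $x_j$ are distinct. The equations $f_m(x_j) = y_{mj}^2$ and $f_m(x_0) = 0$ then impose at most four affine-linear conditions on each $f_m$, and these are independent. Hence the stratum is open in an affine space bundle over an open subset of a product of affine spaces and $\P^1$, and it is Tate.

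Now suppose $d_1 = 2$. Order the roots of $f_1$, with $x_0$ first if $i = 2$, and move them to $(1:0)$ and $(0:1)$. Parametrize the conic $y_1^2 = f_1(x)$ by $t = (t_0,t_1)$, with $x = (t_0^2,t_1^2)$. Then $\widetilde C$ has an equation
\begin{equation} \label{eq:h}
y^2 = h(t_0^2,t_1^2), \qquad \deg h = e := 2g + i/2.
\end{equation}
Let $Y$ consist of the forms $h$ together with homogeneous coordinates $(t^{(j)},y_j)$ for the unbranched markings. As before, the quotient of $Y$ by a torus maps finitely onto the space in question, and we reduce to the stratum where the $x_j$ are distinct. If there are at most $e+1$ markings, then the conditions $h(x_j) = y_j^2$ are independent, and the stratum is Tate.

The only remaining case is $g = 1$, $e = 3$, with five markings. By Lagrange interpolation, $h$ exists, and is unique, exactly when the $y_j$ satisfy one equation $\sum_j c_j y_j^2 = 0$, where the $c_j$ are nowhere vanishing functions of the $t^{(j)}$. So the stratum is open in a line bundle over a smooth family of quadric threefolds in $\P^4$, whose base is open in an affine space. The rational cohomology of a quadric threefold is generated by the hyperplane class, so this family is Tate by the Leray--Hirsch theorem. This proves (i) and (ii).

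For (iii), the ramification points of $\widetilde C \to C$ are the two points of \eqref{eq:h} with $t = (1,0)$. Ordering them adds one coordinate $y_0$ and one condition $h(1,0) = y_0^2$. There are now at most $4 = e+1$ conditions, and the same argument applies.
\end{proof}

\begin{lemma} \label{lem:rc}
For $n \leq 8$, a smooth proper model of $\cD^\emptyset_{2,N}$ has no nonzero holomorphic forms of positive degree.
\end{lemma}

\begin{proof}
Forgetful maps are dominant, so we may assume $n = 8$. By \eqref{eq:h}, our space is dominated by the variety of pairs $(t,[y]) \in \mathbb A^8 \times \P^7$ such that the numbers $x_j = t_j^2$ are distinct and $y_j^2 = h(x_j)$ for some polynomial $h$ of degree at most $4$. The last condition reads
\[
\sum_{j=1}^8 \frac{x_j^s \, y_j^2}{\prod_{l \neq j}(x_j - x_l)} = 0 \qquad \mbox{for } s = 0, 1, 2.
\]
Any three columns of the coefficient matrix are independent, so each fiber over $\mathbb A^8$ is a smooth complete intersection of three quadrics in $\P^7$. Such a fiber is Fano, and hence rationally connected \cite{KMM92}. A smooth projective model of the total space is then rationally connected \cite{GHS03}, and the lemma follows.
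\end{proof}

\section{Covers of non-hyperelliptic curves} \label{sec:quartics}

We use the classical description of \'etale double covers of plane quartics by triples of conics (see \cite{Bru08}), and its extension to quartics with one node.

\begin{proposition} \label{prop:quartic}
Suppose $(g,i)$ is $(3,0)$ or $(2,2)$, and $r \leq 3$. Then $[(\cD^I_{g,N} \smallsetminus \cH^I_{g,N})/\SS_I]$ is Tate.
\end{proposition}

\begin{proof}
Let $D = \sum_{j \in I} p_j$, and let the cover be given by $L$ with $L^2 \cong \cO(D)$. The linear series $|\omega_C(D)|$ maps $C$ birationally onto a plane quartic $\overline C$. This quartic is smooth if $g = 3$. If $g = 2$, its only singularity is a node $o$, with preimage $D$. Counting dimensions identifies $H^0(\omega_C^2(D))$ with the space of conics, required to pass through $o$ if $g = 2$.

The space $H^0(\omega_C \otimes L)$ has dimension $2$. Choose a basis $s_1, s_2$, and let $q_1, q_2, q_3$ be the conics corresponding to $s_1^2, s_1s_2, s_2^2$. They are linearly independent, and $q_1q_3 - q_2^2$ vanishes on $\overline C$. This quartic form is not zero. Otherwise unique factorization would give $q_1 = \ell^2$ for a linear form $\ell$, and so $2\,\mathrm{div}(\ell) = 2\,\mathrm{div}(s_1) + D$ on $C$. This is impossible when $D \neq 0$, and it forces $L$ to be trivial when $D = 0$. Hence $\overline C$ is defined by $q_1q_3 = q_2^2$, and over $C \smallsetminus D$ the cover is given in $\P^4$ by
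\begin{equation} \label{eq:conics}
q_1(z) = u^2, \qquad q_2(z) = uv, \qquad q_3(z) = v^2.
\end{equation}

Conversely, if $q_1q_3 - q_2^2$ defines a smooth quartic, then the $q_m$ have no common zero, and \eqref{eq:conics} is an \'etale double cover. It is connected, being a complete intersection. If instead the $q_m$ vanish at $o$ and the only singularity of the quartic is a node at $o$, then the linear parts of the $q_m$ at $o$ are not all proportional. So along each branch of the node, $q_1$ or $q_3$ has a simple zero, and the cover of the normalization is branched at exactly the two points above $o$.

These constructions work in families and are mutually inverse. Choosing bases of $H^0(\omega_C(D))$ and $H^0(\omega_C \otimes L)$, up to a common scalar, therefore presents our stack as $[Y/G]$ with $G = (\GL_3 \times \GL_2)/\G_m$. Here $Y$ is open in the variety of tuples consisting of three conics, a common zero $o \in \P^2$ if $g = 2$, and $r$ points $(z_j:u_j:v_j) \in \P^4$ satisfying \eqref{eq:conics}.

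On $Y$, the points $z_j$ and $o$ are distinct. There are at most four of them, and when there are four they are not all collinear, since a line through the node meets $\overline C$ in at most two other points. They therefore impose independent conditions on conics. So $Y$ is open in an affine space bundle over an open subset of a product of projective spaces, and Lemma~\ref{lem:tate} applies.
\end{proof}

\begin{lemma} \label{lem:genus4}
For $n \leq 1$ and $k \leq 7$, the group $P_k(\cD^\emptyset_{4,N})$ is Tate.
\end{lemma}

\begin{proof}
The non-hyperelliptic locus in $\cM_4$ is the union of two smooth strata, of dimensions $9$ and $8$, according to whether the canonical curve lies on a smooth quadric or on a cone. Both have affine coarse spaces \cite{FL08}. By Artin vanishing and Poincar\'e duality, every local system on either stratum has no compactly supported cohomology in degrees at most $7$. The map $\cD^\emptyset_{4,N} \to \cM_4$ is smooth and proper, so the Leray spectral sequence shows that $\cD^\emptyset_{4,N} \smallsetminus \cH^\emptyset_{4,N}$ has no Borel--Moore homology in these degrees. Now apply (P1) and Proposition~\ref{prop:hyperelliptic}.
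\end{proof}

\section{Small Prym varieties and cusp forms} \label{sec:cusp}

For a connected cover, the anti-invariant part of $H^\bullet(\widetilde C)$ lies in degree $1$ and has dimension $2g-2+i$. We now consider the cases where this number is $0$ or $2$.

\begin{lemma} \label{lem:small}
Let $(g;A,I,B)$ be a type with $a \geq 2$ even.
\begin{enumerate}[(i)]
\item If $2g-2+i = 0$, then $Q_k^\con(g;A,I,B) = 0$ for all $k$.
\item Suppose $2g-2+i = 2$ and $\cD^I_{g,I \sqcup B}$ is Tate. Partition $A$ into pairs. Then the subspace of $Q_k^\con(g;A,I,B)$ fixed by the transposition of each pair is Tate, for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $j \in A$. Then $\cD^I_{g,N}$ is open in the universal curve $\widetilde C$ over $\cD^I_{g,N \smallsetminus j}$, and $\epsilon_j$ is the deck transformation. It acts trivially on the cohomology of the fibers, hence on the Borel--Moore homology of the total space, and hence on $P_k(\cD^I_{g,N})$ by (P1).

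For (ii), the stack $\cD^I_{g,N}$ is open in the $A$-fold fiber power of $\widetilde C$ over $\cD^I_{g,I \sqcup B}$. The part of the cohomology of the fibers on which all $\epsilon_j$ with $j \in A$ act by $-1$ is $\V^{\otimes A}$, where $\V$ is a polarized variation of Hodge structure of rank $2$, placed in degree $1$. By the sign rule, the invariants under the transpositions are $(\bigwedge^2 \V)^{\otimes a/2} \cong \Q(-a/2)$. So the subspace in question is a quotient of a Tate twist of $P_{k-a}(\cD^I_{g,I \sqcup B})$.
\end{proof}

Let $\cY(2)$ and $\cY_0(2)$ be the open modular stacks for $\Gamma(2)$ and $\Gamma_0(2)$. On either one, let $\cE$ be the universal elliptic curve and $\V$ the local system of its first cohomology groups. We recall the Eichler--Shimura isomorphism, in the form given in \cite[\S12]{Zuc79}. The local system $\Sym^m \V$ has no $H^2$, it has no $H^0$ if $m > 0$, and $W_{m+1}H^1(\Sym^m \V)$ has only the Hodge types $(m+1,0)$ and $(0,m+1)$. Its $(m+1,0)$ part is the space of cusp forms of weight $m+2$. The first nonzero cusp form has weight $6$ for $\Gamma(2)$ and weight $8$ for $\Gamma_0(2)$, and each is unique up to scale. By definition, $\mathsf S_8 = W_7H^1(\cY_0(2),\Sym^6 \V)$.

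\begin{lemma} \label{lem:genus0}
Suppose $g = 0$ and $i = 4$.
\begin{enumerate}[(i)]
\item The group $Q_k(0;4,4,0)$ is Tate for $k \neq 5$. For $k = 5$, it is as described in Proposition~\ref{prop:base}(i).
\item The group $Q_k^\sym(0;4,4,b)$ is Tate for all $k$ and $b$.
\item The group $Q_k^\sym(0;6,4,0)$ is Tate for $k \neq 7$. For $k = 7$, it has only the Hodge types $(-7,0)$ and $(0,-7)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking one ramification point as the origin identifies $\cD^I_{0,I}$ with $\cY(2)$. The quotient of $\cD^I_{0,N}$ by the $\epsilon_j$ with $j \in B$ is open in the fiber product $\cE^A \times (\cE/\pm 1)^B$. The signed part of the cohomology of this fiber product is a sum of shifted Tate twists of $H^\bullet(\cY(2),\V^{\otimes A})$. Now $\V^{\otimes A}$ is the sum of one copy of $\Sym^a \V$ and of Tate twists of lower symmetric powers. By (P1) and (P3), the non-Tate part of $Q_\bullet(0;a,4,b)$ thus comes from cusp forms for $\Gamma(2)$ of weight at most $a+2$.

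Given a transposition of $I$, choose the origin among the two points that it fixes. The quotient of $\cY(2)$ by this transposition is $\cY_0(2)$, so its invariants involve only cusp forms for $\Gamma_0(2)$. This gives (ii). It also gives (iii), since the stack has dimension $7$ and the one copy of $\mathsf S_8$ lies in degree $7$.

In (i), the stack has dimension $5$, and the only contribution is $W_5H^1(\cY(2),\Sym^4 \V)$, in degree $5$. It survives restriction to the open substack, by (P3). No transposition of $I$ has invariants on it, so each acts by $-1$.
\end{proof}

\begin{lemma} \label{lem:genus1}
For $n \leq 7$, the group $P_k(\cR_{1,n})$ is Tate unless $k = n = 7$. The group $P_7(\cR_{1,7})$ is dual to $\mathsf S_8$, and $\SS_7$ acts on it by the sign. For every $n \geq 7$, we have $H^{7,0}(\ocR_{1,n}) \cong V_{n-6,1^6} \otimes \C$.
\end{lemma}

\begin{proof}
The space $\cR_{1,n}$ is open in the abelian scheme $\cE^n/\cE$ over $\cY_0(2)$, whose fibers have cohomology $\bigwedge^\bullet(\V \otimes V_{n-1,1})$. This involves $\Sym^m \V$ only for $m \leq n-1$, and for $n = 7$ the summand $\Sym^6 \V$ occurs only in degree $6$. For any $n \geq 7$, the degree $6$ part is the sum of $\Sym^6 \V \otimes \bigwedge^6 V_{n-1,1}$ and of Tate twists of lower symmetric powers. Since $\bigwedge^6 V_{n-1,1} = V_{n-6,1^6}$, the lemma follows from the Eichler--Shimura isomorphism, (P1), and (P3).
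\end{proof}

\section{Proof of Propositions~\ref{prop:base} and \ref{prop:noforms}} \label{sec:base}

For $k \leq 7$, the group $H_k(\ocM_{g,n})$ is Tate. It vanishes for odd $k$ by \cite{AC98} and \cite[Theorem~1.1]{BFP24}, and it is pure Tate for even $k$ by \cite{CLP23}. So the trivial covers can be ignored in both propositions.

\begin{proof}[Proof of Proposition~\ref{prop:noforms}]
For $g = 2$, apply Lemma~\ref{lem:rc}. For $g = 1$, apply Lemma~\ref{lem:small}(i) and (P3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
First suppose $a \geq i$. There are no connected covers with $(g,i) = (0,0)$. The table lists all other cases allowed by \eqref{eq:harer} for $k \leq 7$, with $r = a+b$, and the result that settles each.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l||l|}
\hline
(g,i) & \mbox{range} & \mbox{reference} \\ \hline \hline
(0,2) & a \geq 2 & \mbox{Lemma~\ref{lem:small}(i)} \\ \hline
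(0,4) & a = 4, \mbox{ or } (a,b) = (6,0) & \mbox{Lemma~\ref{lem:genus0}} \\ \hline
(1,0) & a \geq 2 & \mbox{Lemma~\ref{lem:small}(i)} \\ \hline
(1,0) & a = 0, \ b \leq 7 & \mbox{Lemma~\ref{lem:genus1}} \\ \hline
(1,2) & r \leq 5 & \mbox{Proposition~\ref{prop:hyperelliptic}} \\ \hline
(2,0) & r \leq 5 & \mbox{Proposition~\ref{prop:hyperelliptic}} \\ \hline
(2,2) & r \leq 3 & \mbox{Propositions~\ref{prop:hyperelliptic} and \ref{prop:quartic}} \\ \hline
(3,0) & r \leq 3 & \mbox{Propositions~\ref{prop:hyperelliptic} and \ref{prop:quartic}} \\ \hline
(4,0) & r \leq 1 & \mbox{Lemma~\ref{lem:genus4}} \\ \hline
\end{array}
\]
This proves (ii) for $a \geq i$. For (i), we must check the three rows in which symmetry in $I$ was used. When $k \leq 5$, the bound \eqref{eq:harer} excludes $(g,i) = (2,2)$. For $(g,i) = (1,2)$, it forces $r \leq 3$, and Proposition~\ref{prop:hyperelliptic}(iii) applies. For $(g,i) = (0,4)$, it forces the type $(0;4,4,0)$, and Lemma~\ref{lem:genus0}(i) applies.

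Now suppose $a < i$. By Proposition~\ref{prop:fourier}, we may pass to the type $(g;I,A,B)$, whose branch set is $A$. Part (i) then follows from the case already treated. For (ii), we need the invariants under a pairing of the \emph{signed} set $I$. By \eqref{eq:harer}, connected covers occur only when $(g,a)$ is one of
\[
(0,2), \quad (1,0), \qquad (0,4), \quad (1,2), \qquad (2,0), \quad (3,0).
\]
The first two are covered by Lemma~\ref{lem:small}(i). In the next two, we have $b = 0$ and $b \leq 1$, respectively. The stack $\cD^A_{g,A \sqcup B}$ is then Tate, because it has the coarse space of $\cM_{0,4}$ in one case, and by Proposition~\ref{prop:hyperelliptic}(iii) in the other. So Lemma~\ref{lem:small}(ii) applies. In the last two, the whole stack $\cD^\emptyset_{g,N}$ is Tate, by Propositions~\ref{prop:hyperelliptic} and \ref{prop:quartic}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:vanishing}, \ref{thm:tate}, and \ref{thm:covers}.

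\section{Proof of Theorem~\ref{thm:sharp}} \label{sec:sharp}

In genus $1$, the coarse space of $\ocS_{1,n}$ is the disjoint union of those of $\ocM_{1,n}$ and $\ocR_{1,n}$, so for (i) it suffices to treat $\ocR_{1,n}$. By \S\ref{sec:induction}, only diagrams as in case (C) contribute to $H_7(\ocR_{1,n})$. Thus $H^7(\ocR_{1,n})$ is a sum of copies of the simple Hodge structure $\mathsf S_8$. The multiplicity of each irreducible representation of $\SS_n$ can be read off from the $(7,0)$ part, which is given by Lemma~\ref{lem:genus1}. This proves (i).

For (ii), let $\oX$ be one of the three spaces. Let
\[
\Delta \cong \ocM_{1,7} \times \ocM_{g-1,n-5} \subset \ocM_{g,n}
\]
be the boundary divisor of curves with a genus $1$ tail carrying exactly the markings $1, \ldots, 6$. Since $n \geq 7$, a stable curve has at most one such tail. So $\Delta$ is smooth, and its normal bundle has class $-\psi - \psi'$, where $\psi$ and $\psi'$ are the cotangent classes at the two branches of the node.

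The cover $\oX \to \ocM_{g,n}$ is branched along a normal crossings divisor, and so is locally toric. Hence the components of the preimage of $\Delta$ are disjoint and normal, and both they and $\oX$ have finite quotient singularities. Choose a component $Z$ along which the square root restricts to a nontrivial $2$-torsion bundle on the tail. For spin curves, such a component exists in either parity, because the theta characteristic on the component of genus $g-1 \geq 1$ can be even or odd. There is a finite surjection
\[
\pi \colon Z \to \ocR_{1,7} \times \ocM_{g-1,n-5}.
\]
Let $\iota \colon Z \to \oX$ be the inclusion, and let $0 \neq \alpha \in H^7(\ocR_{1,7})$. The self-intersection formula gives
\[
\iota^* \iota_* \pi^*(\alpha \otimes 1) = -c \cdot \pi^*\big(\psi\alpha \otimes 1 + \alpha \otimes \psi'\big)
\]
for some rational number $c > 0$. The two terms lie in different K\"unneth components, $\psi'$ is nonzero, and $\pi^*$ is injective. Therefore $\iota_*\pi^*(\alpha \otimes 1)$ is a nonzero class in $H^9(\oX)$. \qed

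\end{document}
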